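\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lo}{\mathrm{low}}
\newcommand{\hi}{\mathrm{high}}

\begin{document}
\title{The dynamical content of the frequent hypercyclicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the Frequent Hypercyclicity Criterion says about the topological dynamics of an operator. An operator on a separable Banach space is a quasi-factor of an operator satisfying the criterion if and only if it has the operator specification property, if and only if it is a quasi-factor of every invertible hypercyclic Banach space operator. The criterion itself is not a dynamical property: we construct two topologically conjugate Hilbert space operators, only one of which satisfies it. The conjugacy is bi-H\"older on bounded sets for every exponent less than one, whereas locally Lipschitz conjugacies preserve the criterion. Finally we construct a Hilbert space operator which is hypercyclic with every possible frequency but does not have the specification property.
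\end{abstract}
\maketitle

\section{Introduction}
Frequent hypercyclicity goes back to the work of Bayart and Grivaux \cite{BG}. Let $T$ be a continuous linear operator on a non-zero separable Fr\'echet space $X$, real or complex. For $x\in X$ and $U\subset X$, write $N(x,U)=\{n\geq0:T^nx\in U\}$. Given a family $\A$ of sets of non-negative integers, $T$ is \emph{$\A$-hypercyclic} if some $x$ satisfies $N(x,U)\in\A$ for all non-empty open sets $U$. The non-empty sets give \emph{hypercyclicity}, and the sets of positive lower density give \emph{frequent hypercyclicity}. The standard test for the latter is the Frequent Hypercyclicity Criterion \cite{BG,BoGE}, which we call \emph{the criterion} for short.

\begin{theorem}\label{fhc}
An operator $T$ on $X$ is frequently hypercyclic provided that one can find a dense set $X_0\subset X$ and a map $S:X_0\to X_0$ such that $TS$ is the identity on $X_0$ and both series $\sum_{n\geq0}T^nx$ and $\sum_{n\geq0}S^nx$ converge unconditionally for each $x\in X_0$.
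\end{theorem}

The older Hypercyclicity Criterion has an exact dynamical meaning. By a theorem of B\`es and Peris \cite{BP}, it holds if and only if $T\oplus T$ is hypercyclic. Ernst and Mouze \cite{EM1} asked what the hypothesis of Theorem \ref{fhc} really measures, and the known answers form a growing list of consequences. They showed that it yields visits of positive lower density for much finer weighted densities, and later found the optimal statement of this kind \cite{EM2}. B\`es, Menet, Peris and Puig \cite{BMPP} call a family $\A$ of non-empty sets, stable under taking supersets, a \emph{hypercyclicity set} if it contains pairwise disjoint sets $A_1,A_2,\dots$ with
\begin{equation}\label{sep}
|n-n'|\geq\max(k,k')\qquad(n\in A_k,\ n'\in A_{k'},\ n\neq n').
\end{equation}
They prove that this is necessary for the existence of an $\A$-hypercyclic Banach space operator, and that the criterion implies $\A$-hypercyclicity for every hypercyclicity set. The criterion also gives a strongly mixing invariant measure with full support \cite{MP} and hereditary frequent hypercyclicity \cite{BGMM}.

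Another consequence is the operator specification property of Bartoll, Mart\'inez-Gim\'enez and Peris \cite{BMP}, a linear version of Bowen's condition on the gluing of orbit segments (Definition \ref{osp}). They showed that it implies mixing, chaos and frequent hypercyclicity, and is strictly stronger than these three together. This property and its compact variant are known to coincide with chaos for weighted shifts and for certain composition operators; see Bernardes, D'Aniello and Maiuriello \cite{BDM} and the references there.

Our aim is to find where this list ends. Recall that $T$ is a \emph{quasi-factor} of an operator $R$ on $Y$ if there is a continuous map $\pi:Y\to X$ with dense range, not necessarily linear, such that $\pi\circ R=T\circ\pi$. The usual forms of hypercyclicity, mixing and chaos all pass to quasi-factors. We prove that, on a Banach space, \emph{the quasi-factors of operators satisfying the criterion are exactly the operators with the specification property} (Theorem \ref{main}, which also covers Fr\'echet spaces). So specification is the strongest consequence of the criterion that passes to quasi-factors. The same theorem shows that \emph{these are exactly the common quasi-factors of all invertible hypercyclic Banach space operators}. This explains the length of the list: a property which passes to quasi-factors follows from the criterion as soon as one such operator has it.

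It remains to ask whether the criterion is itself equivalent to specification, or to any other dynamical property. The answer is negative. We construct \emph{a Hilbert space operator $T$ which is topologically conjugate to an operator satisfying the criterion, although $\sum T^nx$ converges unconditionally only for $x=0$} (Theorem \ref{conj}). Hence the criterion has no literal analogue of the B\`es--Peris theorem. To our knowledge, this is also the first operator with the specification property that fails the criterion. The conjugacy is H\"older for each exponent less than one, and this is sharp (Theorem \ref{lip}). Lastly, frequencies of visits cannot capture all that the criterion gives (Theorem \ref{freq}). Thus both implications
\[
\text{criterion}\ \Longrightarrow\ \text{specification}\ \Longrightarrow\ \text{$\A$-hypercyclicity for all hypercyclicity sets $\A$}
\]
are strict on Hilbert space.

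Section \ref{prelim} contains the definitions and a gluing lemma. The characterization is proved in Section \ref{converse}, and Section \ref{further} deals with Lipschitz quasi-factors. The two examples occupy Sections \ref{ex1} and \ref{ex2}.

\section{Specification and codings: preliminary results}\label{prelim}
We first recall the definitions of \cite{BMP,BDM}.

\begin{definition}\label{osp}
A set $K\subset X$ with $T(K)\subset K$ has \emph{specification} if, for every continuous seminorm $p$ and every $\delta>0$, there is $N\geq1$ with the following property. For all $y_1,\dots,y_s\in K$ and all integers $0=j_1\leq k_1<\dots<j_s\leq k_s$ with $j_{r+1}-k_r\geq N$, some $x\in K$ satisfies $T^{N+k_s}x=x$ and
\[
p(T^nx-T^ny_r)<\delta\qquad(1\leq r\leq s,\ j_r\leq n\leq k_r).
\]
The operator $T$ has the \emph{operator specification property} (OSP) if there is an increasing sequence $(K_m)$ of such sets, containing $0$, whose union is dense. It has the \emph{operator strong specification property} if the $K_m$ can be chosen compact.
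\end{definition}

\begin{lemma}\label{glue}
Let $K$ have specification, with $0\in K$, and let $\widehat K$ be its convex hull.
\begin{enumerate}[(a)]
\item The periodic points of $K$ are dense in $K$.
\item For every continuous seminorm $p$ and every $\delta>0$ there is $N$ such that, for all $L>N$ and $y_0,\dots,y_s\in\widehat K$, some $x\in\widehat K$ satisfies
\[
p(T^{jL+n}x-T^ny_j)<\delta\qquad(0\leq j\leq s,\ 0\leq n\leq L-N).
\]
\item If $X$ is a Banach space, then $K$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from the definition at time $n=0$.

For (b), take the $N$ associated with $p$ and $\delta/2$, and suppose first that all $y_j$ lie in $K$. Choose periodic points $y_j'\in K$ with $p(T^ny'_j-T^ny_j)<\delta/2$ for $0\leq n\leq L$. We can write $y'_j=T^{jL}y''_j$ with $y''_j\in K$, and we apply the definition to the points $y''_j$ and the intervals $[jL,jL+L-N]$. In general, write each $y_j$ as a convex combination $\sum_i\lambda_{j,i}y_{j,i}$ of points of $K$. Take a solution for each tuple $(y_{0,i_0},\dots,y_{s,i_s})$, and average these solutions with the weights $\lambda_{0,i_0}\cdots\lambda_{s,i_s}$.

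For (c), take $\delta=1$ and trace $0$ at time $0$ and $y\in K$ at time $N$. This gives $\|T^Ny\|\leq1+\|T\|^N$. The periodic points of $K$ lie in $T^N(K)$, so (a) concludes the proof.
\end{proof}

Let $\Omega=[0,1]^{\Z}$, with the product topology and the shift $(\sigma a)_n=a_{n+1}$. We write $e_0\in\Omega$ for the indicator of $\{0\}$.

\begin{definition}
A \emph{coding} for $T$ is a continuous map $F:\Omega\to X$ such that $F(0)=0$ and $F\circ\sigma=T\circ F$.
\end{definition}

We shall use the following standard fact. If $\sum x_n$ converges unconditionally in a Fr\'echet space, then $\sum c_nx_n$ converges uniformly over the scalar sequences with $|c_n|\leq1$. Its sum is therefore continuous in $(c_n)$ for the product topology, and these sums form a compact set.

\begin{example}\label{linear}
Let $T$ satisfy the criterion and let $x\in X_0$. Put $x_n=T^nx$ and $x_{-n}=S^nx$ for $n\geq0$. Then $Tx_n=x_{n+1}$ for all $n\in\Z$, so $F(a)=\sum_{n\in\Z}a_{-n}x_n$ is a coding with $F(e_0)=x$. Linear maps of this kind underlie \cite{MP} and \cite{BMP}.
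\end{example}

\begin{example}\label{W}
Let $W$ be the shift $(u_n)\mapsto(u_{n+1})$ on the Hilbert space of sequences with $\sum_{n\in\Z}2^{-|n|}|u_n|^2<\infty$. It is invertible, and it satisfies the criterion with $S=W^{-1}$ on the finitely supported sequences.
\end{example}

\section{Frequent hypercyclicity criterion: a converse}\label{converse}
Specification provides neither unconditionally convergent series nor any continuous dependence of the tracing point on the data. We show that it nevertheless produces codings. These are non-linear in general, and are obtained by successive averagings.

Fix a bounded set $K$ with specification, containing $0$, and a point $y\in K$ with $T^ky=y$, $k\geq1$. The set $\widehat K$ is bounded and $T$-invariant. Let $b\in\Omega$ be the indicator of $k\Z$, and let $\Omega_0$ be the finite set formed by $0$ and the shifts of $b$. Given a continuous seminorm $p$ and $\delta>0$, we say that a continuous map $f:\Omega\to\widehat K$ is \emph{$(p,\delta)$-admissible} if
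\begin{itemize}
\item $f(0)=0$ and $f(\sigma^nb)=T^ny$ for $n\geq0$;
\item for all $a\in\Omega$ and $M\geq1$, some $x\in\widehat K$ satisfies $p(T^mx-f(\sigma^ma))<\delta$ for $0\leq m<M$.
\end{itemize}

\begin{lemma}\label{improve}
Let $f$ be $(p,\delta)$-admissible. For every continuous seminorm $p'$ and every $\delta'>0$, there is a $(p',\delta')$-admissible map $f'$ with $p(f'(a)-f(a))<\delta$ for all $a\in\Omega$.
\end{lemma}

\begin{proof}
Let $N$ be given by Lemma \ref{glue}(b) for $p'$ and $\delta'/2$. Let $\Delta$ be the $p'$-diameter of $\widehat K$, and choose $L>N$ with $N\Delta/L<\delta'/2$.

Each $a\in\Omega$ has an open neighbourhood $O_a$ and a point $x_a\in\widehat K$ such that $p(T^nx_a-f(\sigma^na'))<\delta$ for $a'\in O_a$ and $0\leq n<L$. We take $x_a=f(a)$ when $a\in\Omega_0$, and we arrange that $O_a\cap\Omega_0\subset\{a\}$ for all $a$. Combining the $x_a$ by a finite partition of unity, we get a continuous map $g:\Omega\to\widehat K$ which agrees with $f$ on $\Omega_0$ and satisfies
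\[
p(T^ng(a)-f(\sigma^na))<\delta\qquad(a\in\Omega,\ 0\leq n<L).
\]
Define
\[
f'(a)=\frac1L\sum_{n=0}^{L-1}T^ng(\sigma^{-n}a).
\]
This map is continuous, takes its values in $\widehat K$, agrees with $f$ on $\Omega_0$, and satisfies $p(f'-f)<\delta$.

Now fix $a$ and $M$. For $0\leq r<L$ and $m\geq0$, write $m+r=jL+n$ with $0\leq n<L$, and set $\xi^r_m=T^ng(\sigma^{jL-r}a)$. For fixed $m$, the remainder $n$ takes each value once as $r$ varies, and $jL-r=m-n$. Hence
\[
f'(\sigma^ma)=\frac1L\sum_{r=0}^{L-1}\xi^r_m.
\]
For each $r$, apply Lemma \ref{glue}(b) to the points $y_j=g(\sigma^{jL-r}a)$, $0\leq j\leq M$. We obtain $x^r\in\widehat K$ such that $p'(T^{m+r}x^r-\xi^r_m)<\delta'/2$ whenever $m<M$ and $n\leq L-N$. For each $m$, fewer than $N$ values of $r$ have $n>L-N$, and for these we use the bound $\Delta$. So $x=L^{-1}\sum_rT^rx^r\in\widehat K$ satisfies
\[
p'(T^mx-f'(\sigma^ma))\leq\frac{\delta'}2+\frac{N\Delta}L<\delta'\qquad(0\leq m<M).\qedhere
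\]
\end{proof}

\begin{proposition}\label{coding}
Let $K$ be a bounded set with specification, containing $0$. Every periodic point $y$ of $K$ lies in the range of a coding.
\end{proposition}

\begin{proof}
Let $0=p_0\leq p_1\leq\cdots$ be seminorms defining the topology of $X$. Bump functions with disjoint supports give a continuous map $f_0:\Omega\to\widehat K$ with the prescribed values on $\Omega_0$. It is trivially $(p_0,1)$-admissible. Lemma \ref{improve} then yields $(p_l,2^{-l})$-admissible maps $f_l$ with $p_l(f_{l+1}-f_l)<2^{-l}$. They converge uniformly to a continuous map $F$ with $F(0)=0$ and $F(b)=y$.

For $a\in\Omega$, admissibility gives points $x_l$ with $p_l(x_l-f_l(a))<2^{-l}$ and $p_l(Tx_l-f_l(\sigma a))<2^{-l}$. Thus $x_l\to F(a)$ and $Tx_l\to F(\sigma a)$, so $TF(a)=F(\sigma a)$.
\end{proof}

Next we assemble countably many codings into one map, defined on the space of another operator.

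\begin{proposition}\label{universal}
Suppose that the ranges of the codings for $T$ have dense union. Let $R$ be an invertible hypercyclic operator on a non-zero Fr\'echet space $Y$ with a continuous norm $\nu$. Then $T$ is a quasi-factor of $R$.
\end{proposition}

\begin{proof}
First, the vectors $F(e_0)$, with $F$ a coding, are dense in $X$. Indeed, the vectors $F(b)$ with $b\in\Omega$ finitely supported are dense, and $a\mapsto F(\min(1,b*a))$ is a coding which sends $e_0$ to $F(b)$. Here $*$ is convolution and the minimum is taken coordinatewise.

Let $\|\cdot\|$ be an $F$-norm defining the topology of $X$, and let $(y_m)$ list a dense subset of $X$, each term being repeated infinitely often. Fix a hypercyclic vector $z$ for $R$. The vectors $R^nz$, $n\in\Z$, are distinct and non-zero. We construct points $z_m\in Y$ and continuous maps $\pi_m:Y\to X$ with relatively compact range such that $\pi_m\circ R=T\circ\pi_m$ and
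\begin{gather}
\|\pi_m(w)\|\leq2^{-m}\quad\text{whenever }\nu(w)\leq r_m:=m+\sum_{l<m}\nu(z_l),\label{u1}\\
\|\pi_1(z_m)+\dots+\pi_m(z_m)-y_m\|\leq2^{1-m}.\label{u2}
\end{gather}

Suppose this is done up to $m-1$. By compactness, $\sum_{l<m}\pi_l(tz)$ has a cluster point $c$ as $t\to+\infty$. Choose a coding $F$ with $\|F(e_0)+c-y_m\|<2^{-m}$. By continuity there is $N$ such that $\|F(a)+c-y_m\|<2^{-m}$ if $a$ agrees with $e_0$ on $[-N,N]$, and $\|F(a)\|<2^{-m}$ if $a$ vanishes on $[-N,N]$. Now choose $z_m=tz$, with $t$ large, so that
\[
\Big\|\sum_{l<m}\pi_l(z_m)-c\Big\|<2^{-m}\quad\text{and}\quad\nu(R^nz_m)>r_m\ \text{ for }|n|\leq N.
\]
Let $U$ be an open neighbourhood of $z_m$ such that $\nu>r_m$ on $R^n(U)$ for $|n|\leq N$, and $R^nz_m\notin U$ for $0<|n|\leq N$. Take a continuous $\chi:Y\to[0,1]$ which equals $1$ at $z_m$ and vanishes outside $U$. Then
\[
\pi_m(w)=F\big((\chi(R^nw))_{n\in\Z}\big)
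\]
has the required properties, because on $[-N,N]$ the sequence $(\chi(R^nw))$ vanishes if $\nu(w)\leq r_m$ and agrees with $e_0$ if $w=z_m$.

By \eqref{u1}, the series $\pi=\sum_m\pi_m$ converges locally uniformly. So $\pi$ is continuous and $\pi\circ R=T\circ\pi$. By \eqref{u1} and \eqref{u2}, $\|\pi(z_m)-y_m\|\leq3\cdot2^{-m}$, so the range of $\pi$ is dense.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
For an operator $T$ on a separable Fr\'echet space $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is a quasi-factor of an operator satisfying the Frequent Hypercyclicity Criterion.
\item $T$ is a quasi-factor of every invertible hypercyclic operator on a non-zero Fr\'echet space with a continuous norm.
\item $T$ has the OSP with respect to a sequence of bounded sets.
\item $T$ has the operator strong specification property.
\item The ranges of the codings for $T$ have dense union.
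\end{enumerate}
If $X$ is a Banach space, they are also equivalent to the OSP.
\end{theorem}

\begin{proof}
Proposition \ref{universal} gives (v)$\Rightarrow$(ii), and Example \ref{W} gives (ii)$\Rightarrow$(i). Assume (i), with $\pi\circ R=T\circ\pi$. The point $\pi(0)$ is fixed by $T$, so $\pi\circ F-\pi(0)$ is a coding for $T$ whenever $F$ is a coding for $R$. Since $\pi$ has dense range, (v) follows from Example \ref{linear}.

Assume (v), and choose codings $F_1,F_2,\dots$ whose ranges have dense union. The compact invariant sets $K_m=F_1(\Omega)+\dots+F_m(\Omega)$ increase, contain $0$ and have dense union. Each $K_m$ is the image of the full shift on $([0,1]^m)^{\Z}$ under a uniformly continuous equivariant map. In the full shift one traces orbit segments by copying the prescribed blocks with a fixed margin on each side, and repeating the result periodically. Hence $K_m$ has specification, which proves (iv).

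The implication (iv)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(v) follows from Proposition \ref{coding} and Lemma \ref{glue}(a). The last assertion is Lemma \ref{glue}(c).
\end{proof}

In particular, the two specification properties of Definition \ref{osp} coincide on Banach spaces. This accounts for the observation in \cite{BMP} that the sets $K_m$ are compact in all known examples. We do not know whether boundedness can be dropped from (iii) in general Fr\'echet spaces.

\begin{corollary}\label{transfer}
Consider a property of operators which passes to quasi-factors and holds for at least one invertible hypercyclic operator on a non-zero Banach space. Then it holds for every operator satisfying the criterion, and for every operator with the OSP on a separable Banach space.
\end{corollary}

For instance, apply to $W$ the consequences of the criterion recalled in the introduction. It follows that a Banach space operator with the OSP is $\A$-hypercyclic for every hypercyclicity set $\A$, which includes the conclusions of \cite{EM1,EM2} on weighted densities. It is also hereditarily frequently hypercyclic, and it has a strongly mixing invariant measure with full support.

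\section{Further results: Lipschitz quasi-factors}\label{further}
When the map $\pi$ is locally Lipschitz, the criterion itself is inherited. The proof averages derivatives, a classical way of linearizing Lipschitz maps (see \cite{BL}).

\begin{theorem}\label{lip}
Let $R$ and $T$ be operators on separable Banach spaces $Y$ and $X$. Let $\pi:Y\to X$ be a locally Lipschitz map with dense range such that $\pi\circ R=T\circ\pi$. If $R$ satisfies the Frequent Hypercyclicity Criterion, then so does $T$.
\end{theorem}

\begin{proof}
Subtracting the fixed point $\pi(0)$, we may assume that $\pi(0)=0$. Let $x$ belong to the dense set given by the criterion for $R$, and let $(x_n)_{n\in\Z}$ be its two-sided orbit from Example \ref{linear}. On the compact set $\{\sum a_nx_n:a\in\Omega\}$, the map $\pi$ is Lipschitz, say with constant $M$. Let $(t_j)_{j\in\Z}$ be independent random variables, uniform on $[0,1]$. For an integer $q\geq1$, put
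\[
Z_n=\sum_{j\neq0}t_jx_{n+qj},\qquad y_n=\mathbb E\big(\pi(x_n+Z_n)-\pi(Z_n)\big).
\]
Then $Ty_n=y_{n+1}$ for all $n\in\Z$. Moreover $y_0\to\pi(x)$ as $q\to\infty$, because $Z_0\to0$ uniformly.

Fix $q$, a residue $0\leq r<q$, a finite set $I\subset\Z$ and a real-linear functional $\varphi$ of norm one on $X$. Let $h(t)=\varphi\big(\pi(\sum_jt_jx_{r+qj})\big)$. When the variables outside $I$ are frozen, $h$ is a Lipschitz function on $[0,1]^I$, hence differentiable almost everywhere. Integrating first in $t_i$ gives $\mathbb E\,\partial_ih=\varphi(y_{r+qi})$ for $i\in I$. On the other hand, $\sum_{i\in I}\partial_ih$ is almost everywhere the derivative of $h$ in the direction $(1,\dots,1)$, so it is bounded by $M\|\sum_{i\in I}x_{r+qi}\|$. Therefore
\[
\Big\|\sum_{i\in I}y_{r+qi}\Big\|\leq M\Big\|\sum_{i\in I}x_{r+qi}\Big\|,
\]
and $\sum_{n\in\Z}y_n$ converges unconditionally.

We can thus choose unconditionally summable two-sided orbits $(y^k_n)_{n\in\Z}$ of $T$, $k\geq1$, such that $\{y^k_0:k\geq1\}$ is dense. Add the orbit $y^0_n=0$, and let $X_0$ be the union of all these orbits. Set $S0=0$. For $y\in X_0\setminus\{0\}$, take the least $k$ such that $y=y^k_n$ for some $n$, and set $Sy=y^k_{n-1}$. The index $n$ is unique, since a non-zero periodic orbit cannot tend to $0$. The point $y^k_{n-1}$ lies on no earlier orbit, since $y$ does not. Hence $S^my=y^k_{n-m}$ for all $m$, and the criterion holds.
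\end{proof}

\section{A topological conjugacy which does not preserve the criterion}\label{ex1}
We now show that Theorem \ref{lip} fails just below Lipschitz regularity. Our operator will be the shift on the solutions of a system of convolution equations. These equations have small solutions which depend non-linearly on the right-hand side, but no unconditionally summable ones.

The scalars may be real or complex, $|\cdot|$ is the Euclidean norm, and $(Bu)_n=u_{n+1}$ is the shift on sequences indexed by $\Z$. We use normalized Rudin--Shapiro polynomials, defined by $P_0=Q_0=1/\sqrt2$ and
\[
P_{i+1}(z)=\frac{P_i(z^2)+zQ_i(z^2)}{\sqrt2},\qquad Q_{i+1}(z)=\frac{P_i(z^2)-zQ_i(z^2)}{\sqrt2}.
\]
Write $P^*(z)=P(1/z)$. By induction, $P_i$ and $Q_i$ have degree $2^i-1$, all their coefficients are $\pm2^{-(i+1)/2}$, and $P_iP_i^*+Q_iQ_i^*=1$. Let $V_i$ be the row $(P_i,Q_i)$, let $V_i^*$ be the column with entries $P_i^*,Q_i^*$, and set
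\[
D_i=2V_i^*V_i-I=\begin{pmatrix}a_i&b_i\\ b_i^*&-a_i\end{pmatrix},\qquad a_i=P_i^*P_i-Q_i^*Q_i,\quad b_i=2P_i^*Q_i.
\]
These matrices act on sequences by substituting $B$ for $z$. We have $V_iV_i^*=1$ and $V_iD_i=V_i$. On unweighted $\ell^2$ spaces, $V_i^*$ is an isometry and $D_i$ is unitary.

The correlations of Rudin--Shapiro polynomials are known to be small; see \cite{ACDES} for much sharper estimates. We include a proof of the bound that we need.

\begin{lemma}\label{RS}
Let $\theta=(3/4)^{1/8}$ and $\eta_i=2\theta^i$. Each coefficient of the Laurent polynomial $D_i$ is a matrix of norm at most $\eta_i^2$.
\end{lemma}

\begin{proof}
Denote the coefficients of $z^m$ in $a_i,b_i$ by $a_i[m],b_i[m]$, and let $M_i$ be the maximum of their moduli over $m$. Then $M_0=1$, and the recursion gives
\begin{align*}
a_{i+1}[2m]&=0,&a_{i+1}[2m+1]&=\tfrac12\big(b_i[-m-1]+b_i[m]\big),\\
b_{i+1}[2m]&=a_i[m],&b_{i+1}[2m+1]&=\tfrac12\big(b_i[-m-1]-b_i[m]\big).
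\end{align*}
These numbers are real, so $|a_{i+1}[m]|+|b_{i+1}[m]|\leq M_i$ for all $m$. In particular $M_{i+1}\leq M_i$, and
\[
|b_{i+2}[2m]|+|b_{i+2}[-2m-1]|\leq|a_{i+1}[m]|+\tfrac12|b_{i+1}[m]|+\tfrac12|b_{i+1}[-m-1]|\leq\tfrac32M_i.
\]
Every pair $\{m,-m-1\}$ contains an even number. It follows that the coefficients of $a_{i+3}$, and those of odd index of $b_{i+3}$, are bounded by $\frac34M_i$. The same holds at level $i+4$, and the coefficients of even index of $b_{i+4}$ are coefficients of $a_{i+3}$. Thus $M_{i+4}\leq\frac34M_i$, and the norms in question are at most $2M_i\leq2(3/4)^{\lfloor i/4\rfloor}\leq\eta_i^2$.
\end{proof}

Let $Y$ be the Hilbert space of scalar sequences with
\[
\|u\|^2=\sum_{n\in\Z}\rho_n|u_n|^2<\infty,\qquad\rho_n=\frac1{(|n|+2)\log^2(|n|+2)}.
\]
The weight is summable, and $B$ is bounded and invertible on $Y$. In the next lemma we truncate the linear solution and spread out its few large entries by means of $D_i$. A similar truncation is used for Kashin representations in \cite{LV}.

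\begin{lemma}\label{section}
There are a constant $C$ and maps $G_i:Y\to Y\oplus Y$, $i\geq1$, commuting with $B$, such that for all $u,u'\in Y$,
\[
2^{i/2}V_iG_i(u)=u,\qquad\|G_i(u)\|\leq Ci\theta^i\|u\|,\qquad\|G_i(u)-G_i(u')\|\leq Ci\|u-u'\|.
\]
\end{lemma}

\begin{proof}
Write $L=2^i$ and $\eta=\eta_i$. Let $s_n(u)$ and $E_n(u)$ be the unweighted $\ell^2$ norms of $u$ on $[n-3L,n+3L]$ and on $[n-4L,n+4L]$ respectively. Put $r=V_i^*u$. Define $h_m$ by requiring that $r_m-h_m$ be the nearest point to $r_m$ in the closed ball of centre $0$ and radius $\eta s_m(u)$. Set
\[
G_i(u)=L^{-1/2}(r-h+D_ih).
\]
This commutes with $B$, and $L^{1/2}V_iG_i(u)=V_ir=u$.

Fix $n$ and let $I_n=\{m:|m-n|<L\}$. The value $(D_ih)_n$ depends only on the restriction of $h$ to $I_n$. The restriction of $r$ to $I_n$ depends only on that of $u$ to $[n-2L,n+2L]$. Since $V_i^*$ is an isometry,
\[
\|r\|_{\ell^2(I_n)}\leq s_m(u)\qquad(m\in I_n).
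\]
If $h_m\neq0$, then $|r_m|>\eta s_m(u)$. So this happens for at most $\eta^{-2}$ points of $I_n$. As $|h_m|\leq|r_m|$, the Cauchy--Schwarz inequality gives $\sum_{m\in I_n}|h_m|\leq\eta^{-1}s_n(u)$. By Lemma \ref{RS},
\begin{equation}\label{size}
L^{1/2}|G_i(u)_n|\leq\eta s_n(u)+\eta^2\eta^{-1}s_n(u)\leq2\eta E_n(u).
\end{equation}

Let $r',h'$ correspond to $u'$. We have $|h_m-h'_m|\leq|r_m-r'_m|+\eta s_m(u-u')$, and $h-h'$ is non-zero at no more than $2\eta^{-2}$ points of $I_n$. Hence $\|h-h'\|_{\ell^2(I_n)}\leq3E_n(u-u')$. Since $D_i$ is unitary, the same quantity bounds $|(D_i(h-h'))_n|$. Therefore
\begin{equation}\label{lipi}
L^{1/2}|G_i(u)_n-G_i(u')_n|\leq7E_n(u-u').
\end{equation}

Finally, there is an absolute constant $C'$ such that $L^{-1}\sum_{|n-k|\leq4L}\rho_n\leq C'i^2\rho_k$ for all $k$. Indeed, for $|k|\geq8L$ all the $\rho_n$ in the sum are comparable to $\rho_k$. For $|k|<8L$, use the summability of $\rho$ and the bound $1/\rho_k=O(Li^2)$. Thus $\sum_n\rho_nL^{-1}E_n(u)^2\leq C'i^2\|u\|^2$, and the lemma follows from \eqref{size} and \eqref{lipi}.
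\end{proof}

Fix $i_0\geq1$ with $\sum_{i\geq i_0}C^2i^2\theta^{2i}\leq1/4$. Consider the rooted tree in which a vertex $\tau$ of generation $g\geq0$ has two children $(\tau,i,1)$ and $(\tau,i,2)$ for each $i\geq i_0+g^2$. Let $\HH$ be the Hilbert sum of copies of $Y$ indexed by the vertices. For $x=(x^\tau)\in\HH$, write $x^{\tau,i}=(x^{(\tau,i,1)},x^{(\tau,i,2)})$, and let $x_{(g)}$ be the part of $x$ in generation $g$. The closed subspaces
\begin{align*}
H&=\{x\in\HH:\ 2^{i/2}V_ix^{\tau,i}=x^\tau\text{ for all }\tau,i\},\\
H_0&=\{x\in\HH:\ V_ix^{\tau,i}=0\text{ for all }\tau,i\}
\end{align*}
are invariant under $B$ and $B^{-1}$, acting on each coordinate. Let $T$ and $R$ be the restrictions of $B$ to $H$ and $H_0$ respectively.

\begin{lemma}\label{RT}
The operator $R$ satisfies the criterion. If $x\in H$ and $\sum_{n\geq0}T^nx$ converges unconditionally, then $x=0$.
\end{lemma}

\begin{proof}
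The space $H_0$ is the Hilbert sum of the root copy of $Y$ and of copies of the spaces $\ker V_i\subset Y\oplus Y$. The operator $I-V_i^*V_i$ is a bounded projection onto $\ker V_i$ which preserves finite supports. So the vectors with finitely many non-zero scalar entries are dense in $H_0$. For such a vector $x$, the series $\sum_{n\in\Z}B^nx$ converges unconditionally, because the unit vectors of $Y$ are orthogonal and $\sum\rho_n<\infty$. Thus $R$ satisfies the criterion with $S=B^{-1}$.

Now let $x\in H$ be as in the statement. The sums $\sum_{n\geq0}c_nT^nx$ with $|c_n|\leq1$ form a compact subset of $\HH$. For fixed $\tau$, their entries of index $0$ at the vertices $(\tau,i,1)$ and $(\tau,i,2)$ therefore tend to $0$ as $i\to\infty$, uniformly in $(c_n)$. This means that
\[
\sum_{n\geq0}\big(|x^{(\tau,i,1)}_n|+|x^{(\tau,i,2)}_n|\big)\longrightarrow0\qquad(i\to\infty).
\]
But $x^\tau=2^{i/2}V_ix^{\tau,i}$, and the coefficients of $2^{i/2}P_i$ and $2^{i/2}Q_i$ are $\pm1/\sqrt2$. So this sum is at least $|x^\tau_0|$, and $x_0^\tau=0$. The same argument applies to $T^mx$ for every $m\in\Z$, whence $x=0$.
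\end{proof}

Define $\Gamma:\HH\to\HH$ by letting $\Gamma x$ vanish at the root and setting $(\Gamma x)^{\tau,i}=G_i(x^\tau)$. Put $\Phi(x)=x-\Gamma x$.

\begin{lemma}\label{Phi}
The map $\Phi$ is a bijection of $\HH$ which commutes with $B$ and maps $H$ onto $H_0$. For every $0<\alpha<1$, both $\Phi$ and $\Phi^{-1}$ are $\alpha$-H\"older on bounded sets.
\end{lemma}

\begin{proof}
The part $(\Gamma x)_{(g+1)}$ depends only on $x_{(g)}$, and its norm is at most $\frac12\|x_{(g)}\|$. So the equation $x=z+\Gamma x$ determines $x$ generation by generation. Each truncation of this solution to the first generations has norm at most $2\|z\|$. Hence $\Phi$ is bijective and $\|\Phi^{-1}(z)\|\leq2\|z\|$. It commutes with $B$, and the identity
\[
2^{i/2}V_i\Phi(x)^{\tau,i}=2^{i/2}V_ix^{\tau,i}-x^\tau
\]
shows that $\Phi(x)\in H_0$ if and only if $x\in H$.

Let $\|x\|,\|x'\|\leq M$ and let $J\geq1$ be an integer. Split $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ retains the coordinates with $i\leq J^2$. By Lemma \ref{section}, there are absolute constants $c,C''>0$ such that
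\[
\|\Gamma''x-\Gamma''x'\|\leq C''Me^{-cJ^2},\qquad\|(\Gamma'x-\Gamma'x')_{(g+1)}\|\leq CJ^3\|(x-x')_{(g)}\|.
\]
This gives first
\begin{equation}\label{h1}
\|\Phi(x)-\Phi(x')\|\leq(1+CJ^3)\|x-x'\|+C''Me^{-cJ^2}.
\end{equation}
Conversely, $x-x'=d+\Gamma'x-\Gamma'x'$, where $d=\Phi(x)-\Phi(x')+\Gamma''x-\Gamma''x'$. By induction, $\|(x-x')_{(g)}\|\leq(1+CJ^3)^g\|d\|$. A vertex of generation $g\geq J$ has no child with $i\leq J^2$, so $x-x'$ agrees with $d$ in all generations beyond $J$. Hence
\begin{equation}\label{h2}
\|x-x'\|\leq(J+2)(1+CJ^3)^J\big(\|\Phi(x)-\Phi(x')\|+C''Me^{-cJ^2}\big).
\end{equation}
In each of \eqref{h1} and \eqref{h2}, let $t$ be the distance appearing on the right. We may assume that $0<t<1/2$, and we choose $J=\lceil(c^{-1}\log(1/t))^{1/2}\rceil$. The right-hand side is then at most $(1+C''M)\,t\exp(O(J\log(J+1)))$, which is $O(t^\alpha)$ for every $\alpha<1$.
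\end{proof}

Lemmas \ref{RT} and \ref{Phi}, together with Theorem \ref{main}, give the announced result.

\begin{theorem}\label{conj}
There are invertible operators $T$ and $R$ on separable Hilbert spaces, real or complex, and a homeomorphism $\Phi$ with $\Phi\circ T=R\circ\Phi$, such that:
\begin{enumerate}[(i)]
\item $R$ satisfies the Frequent Hypercyclicity Criterion;
\item the series $\sum_{n\geq0}T^nx$ converges unconditionally only for $x=0$;
\item $\Phi$ and $\Phi^{-1}$ are $\alpha$-H\"older on bounded sets for every $0<\alpha<1$.
\end{enumerate}
In particular, $T$ has the operator strong specification property but fails the criterion, and the criterion is equivalent to no property which is invariant under topological conjugacy.
\end{theorem}

By (ii), $T$ also fails the more general forms of the criterion in which the powers of $S$ are replaced by a sequence of maps, as in \cite{BoGE,MP}. By Theorem \ref{lip}, the exponent $\alpha=1$ is impossible.

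\section{An operator with every frequency but without specification}\label{ex2}
We finish by showing that $\A$-hypercyclicity for all hypercyclicity sets does not imply the conditions of Theorem \ref{main}. In this section the scalars are complex, the length of an interval of $\Z$ is its cardinality, and $C,C_0,C_1$ denote absolute constants. Put
\[
L_j=2^{j^2+1}\quad(j\geq0),\qquad\Psi_j(z)=\frac{(z^{L_j}-1)^2}{L_j(z-1)}\quad(j\geq1).
\]
Thus $(\Psi_j(B)u)_n$ is the mean of $u$ on $[n+L_j,n+2L_j)$ minus its mean on $[n,n+L_j)$. Let $(\lambda_q)_{q\geq1}$ list all roots of unity.

Consider families of scalar sequences $x=(u,(v^{q,j},w^{q,j})_{q,j\geq1})$. Write $x_n$ for the vector of their entries of index $n$, and $|x_n|$ for its $\ell^2$ norm. We work in the Hilbert space defined by $\|x\|^2=\sum_{n\in\Z}2^{-|n|}|x_n|^2<\infty$. Let $X_0$ be the subspace of those $x$ for which each of the sequences $u,v^{q,j},w^{q,j}$ has finite support and
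\begin{equation}\label{system}
2^{-q}\Psi_j(\lambda_qB)u=v^{q,j}+L_j(\lambda_qB-I)w^{q,j}\qquad(q,j\geq1).
\end{equation}
Let $X$ be the closure of $X_0$, and let $T$ be the restriction of $B$ to $X$. It is invertible, and all elements of $X$ satisfy \eqref{system}. Taking $u=e_0$ and all $w^{q,j}=0$ defines an element of $X_0$, because $\Psi_j(\lambda_qB)e_0$ has squared $\ell^2$ norm $2/L_j$. So $\{x\in X:u=0\}$ is a proper closed subspace.

\begin{lemma}\label{nospec}
Every coding $F$ for $T$ takes its values in $\{x\in X:u=0\}$.
\end{lemma}

\begin{proof}
Let $b\in\Omega$ have period $k$, and let $u'$ be the $u$-coordinate of $F(b)$, which is $k$-periodic. Let $b^+$ equal $b$ on $[0,\infty)$ and $0$ elsewhere, and put $x=F(b^+)$. Since $x_n=F(\sigma^nb^+)_0$, uniform continuity gives $|x_n|\to0$ as $n\to-\infty$ and $u_n-u'_n\to0$ as $n\to+\infty$.

Let $\lambda=\lambda_q$ satisfy $\lambda^k=1$, and let $c$ be the mean of the periodic sequence $(\lambda^nu'_n)$. Multiply the entry of index $n$ in \eqref{system} by $\lambda^n$, and average over $-2L_j\leq n<-L_j$. On the right the terms in $w^{q,j}$ telescope, so the result is bounded by $3\sup_{n\leq-L_j}|x_n|$, which tends to $0$ as $j\to\infty$. On the left the term of index $n$ is $2^{-q}c\,(n+2L_j)/L_j+o(1)$, uniformly in $n$, so the average tends to $2^{-q-1}c$. Hence $c=0$ for every $k$-th root of unity, and $u'=0$. Periodic sequences are dense in $\Omega$, which ends the proof.
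\end{proof}

Now fix pairwise disjoint non-empty sets $A_k$ satisfying \eqref{sep}. For $j\geq1$ and $n\in A_k$, put $s_j(n)=\lfloor\min(k,L_{j-1})/8\rfloor$, and let
\[
Z_j=\Big\{t\in\Z:\ |t-n|\geq s_j(n)\text{ for all }n\in\textstyle\bigcup_kA_k\Big\}.
\]
Send each $t$ with $|t-n|<s_j(n)$ to $t+2s_j(n)$. By \eqref{sep}, this maps $\Z\setminus Z_j$ injectively into $Z_j$, and it moves points by at most $L_{j-1}/4$. Applying it to the first half of an interval $I$ of length $L_{j-1}$, we find
\begin{equation}\label{free}
\#(I\cap Z_j)\geq L_{j-1}/4.
\end{equation}

The next lemma moves the mass of $\Psi_j(B)u$ to points of $Z_j$ where the earlier scales are not too large. The use of partial square functions as weights is borrowed from the theory of $H^1$--BMO duality; see \cite{Ga}.

\begin{lemma}\label{move}
Let $J\geq0$ and $\delta\geq0$. Let $u$ be finitely supported, with $\sum_{n\in I}|u_n|^2\leq\delta^2L_J$ for every interval $I$ of length $L_J$. There are sequences $v^j,w^j$, $j>J$, such that $\Psi_j(B)u=v^j+L_j(B-I)w^j$ and:
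\begin{enumerate}[(a)]
\item $\sum_{j>J}|v^j_n|^2\leq C\delta^2$ and $|w^j_n|\leq2^{1-j}\delta$ for all $n$;
\item $v^j$ vanishes outside $Z_j$;
\item $v^j_n=w^j_n=0$ if $u$ vanishes on $[n-2L_j,n+2L_j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\delta=1$. Put $p^j=\Psi_j(B)u$ and $S^j_n=1+\sum_{J<i<j}|p^i_n|^2$. Fix $j>J$ and write $\ell=L_{j-1}$. This is a multiple of $L_J$, and $\ell/L_j\leq2^{-j}$. The hypothesis gives
\begin{equation}\label{slow}
|p^j_n|\leq2,\qquad|p^j_m-p^j_n|\leq4\cdot2^{-j}\quad\text{for }|m-n|\leq\ell.
\end{equation}
For $|z|=1$ we have $|\Psi_i(z)|\leq\min\big(L_i|z-1|,\,4/(L_i|z-1|)\big)$, so $\sum_i|\Psi_i(z)|^2\leq C_0$. On an interval $I$ of length $\ell$, the sequences $p^i$ with $i<j$ depend only on the values of $u$ on an interval of length $3\ell$. Parseval's identity therefore gives $\sum_{n\in I}S^j_n\leq(1+3C_0)\ell$. Set $\omega_n=1/S^j_n$ on $Z_j$ and $\omega_n=0$ elsewhere. By \eqref{free} and the Cauchy--Schwarz inequality,
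\[
\Theta_m:=\sum_{m\leq n<m+\ell}\omega_n\geq\ell/C_1,\qquad C_1=16(1+3C_0).
\]
Define
\[
v^j_n=\omega_n\sum_{n-\ell<m\leq n}\frac{p^j_m}{\Theta_m},\qquad w^j_n=\frac1{L_j}\sum_{m<n}(p^j_m-v^j_m).
\]
The required equation and (b) are clear. The sequence $v^j$ is obtained by distributing each $p^j_m$ over $[m,m+\ell)$ in proportion to $\omega$. Hence $L_jw^j_n$ is a combination of the $p^j_m$, $n-\ell<m<n$, with coefficients in $[0,1]$. This gives (c) and the bound on $w^j$.

Finally, \eqref{slow} yields $|v^j_n|\leq C_1(|p^j_n|+4\cdot2^{-j})/S^j_n$. Since $S^{j+1}_n=S^j_n+|p^j_n|^2\leq5S^j_n$,
\[
\sum_{j>J}\frac{|p^j_n|^2}{(S^j_n)^2}\leq5\sum_{j>J}\Big(\frac1{S^j_n}-\frac1{S^{j+1}_n}\Big)\leq5,
\]
and (a) follows.
\end{proof}

\begin{lemma}\label{visit}
Let $y\in X_0$ and $\varepsilon>0$. For every large enough $k$ there is $x\in X$ with $\|x\|\leq\varepsilon$ such that:
\begin{enumerate}[(a)]
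\item $\|T^nx-y\|\leq\varepsilon$ for $n\in A_k$;
\item $\|T^nx\|\leq\varepsilon$ for $n\in A_m$, $m\neq k$;
\item $\sup_{n\in A_m}\|T^nx\|\to0$ as $m\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the unweighted $\ell^2$ norm of the $u$-coordinate of $y$. Given $J\geq1$, call the coordinates $u$ and $v^{q,j},w^{q,j}$ with $q,j\leq J$ \emph{low}, and the others \emph{high}. The low part $y^\lo$ is supported in some interval $[-d,d]$. Let $k>L_J+2d$ and let $A\subset A_k$ be finite. Set
\[
x^\lo=\sum_{a\in A}B^{-a}y^\lo,
\]
a sum with disjoint supports, and let $u$ be its $u$-coordinate. To define $x^\hi$, apply Lemma \ref{move} to the sequence $(\lambda_q^nu_n)$ for each $q$, and multiply the resulting sequences by $2^{-q}\lambda_q^{-n}$. For $q\leq J$ we use the parameters $J$ and $\delta=\beta L_J^{-1/2}$; for $q>J$ we use the parameters $0$ and $\delta=\beta$. We obtain $x\in X_0$ with
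\[
\sup_t|x^\hi_t|\leq C2^{-J}\beta,\qquad\sup_t|x^\lo_t|\leq\sup_t|y^\lo_t|.
\]
Fix $J$ so large that $\|y^\hi\|\leq\varepsilon/3$ and $\|B^nx^\hi\|\leq\varepsilon/3$ for all $n$, whatever $k$ and $A$ are.

By \eqref{sep}, the vectors $B^nx^\lo-y^\lo$ for $n\in A$, and $B^nx^\lo$ for $n\in A_m$ with $m\neq k$, vanish at all indices $|t|<k-d$. So their norms are at most $\varepsilon/3$ when $k$ is large. The same is true of $x^\lo$, since $\min A_k\to\infty$. This proves $\|x\|\leq\varepsilon$, assertion (b), and assertion (a) for $n\in A$.

Now let $h\geq2$, $m>\max(k,d+h+2L_h)$, $n\in A_m$ and $|t-n|\leq h$. The low coordinates of $x$ vanish at $t$. So do the high coordinates with $j\leq h$, by Lemma \ref{move}(c). For $j>h$ we have $s_j(n)\geq L_h/8>h$, so $t\notin Z_j$ and $v^{q,j}_t=0$. Only the $w^{q,j}_t$ with $j>h$ remain, whence $|x_t|\leq C2^{-h}\beta$. It follows that $\|T^nx\|=O(2^{-h/2})$, which gives (c).

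All these bounds are independent of $A$. We conclude by letting $A$ increase to $A_k$ and taking a weak cluster point of the vectors $x$.
\end{proof}

\begin{theorem}\label{freq}
There is an invertible operator on a separable Hilbert space which is $\A$-hypercyclic for every hypercyclicity set $\A$ but does not have the OSP. It is not a quasi-factor of any operator satisfying the Frequent Hypercyclicity Criterion.
\end{theorem}

\begin{proof}
The two negative assertions about $T$ follow from Lemma \ref{nospec} and Theorem \ref{main}. Let $\A$ be a hypercyclicity set, with sets $A_k\in\A$ as in \eqref{sep}. Let $(y_l)$ list a dense subset of $X_0$, each term being repeated infinitely often. Choose inductively $k_1<k_2<\cdots$ and vectors $x^{(l)}$ given by Lemma \ref{visit} for $y_l$, $\varepsilon=2^{-l}$ and $k=k_l$. By part (c) of that lemma, we can take $k_l$ so large that $\sum_{i<l}\|T^nx^{(i)}\|\leq2^{-l}$ for all $n\in A_{k_l}$. Then $x=\sum_lx^{(l)}$ satisfies
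\[
\|T^nx-y_l\|\leq3\cdot2^{-l}\qquad(n\in A_{k_l}).
\]
Hence, for each non-empty open set $U\subset X$, the set $N(x,U)$ contains some $A_{k_l}$ and so belongs to $\A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACDES} J.-P. Allouche, S. Choi, A. Denise, T. Erd\'elyi, B. Saffari, \emph{Bounds on autocorrelation coefficients of Rudin--Shapiro polynomials}, Anal. Math. 45 (2019), 705--726.
\bibitem{BMP} S. Bartoll, F. Mart\'inez-Gim\'enez, A. Peris, \emph{Operators with the specification property}, J. Math. Anal. Appl. 436 (2016), 478--488.
\bibitem{BG} F. Bayart, S. Grivaux, \emph{Frequently hypercyclic operators}, Trans. Amer. Math. Soc. 358 (2006), 5083--5117.
\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron, Q. Menet, \emph{Hereditarily frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.
\bibitem{BL} Y. Benyamini, J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol. 1}, Amer. Math. Soc., 2000.
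\bibitem{BDM} N. C. Bernardes Jr., E. D'Aniello, M. Maiuriello, \emph{The specification property for composition operators}, arXiv:2607.15831.
\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris, Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016), 545--572.
\bibitem{BP} J. B\`es, A. Peris, \emph{Hereditarily hypercyclic operators}, J. Funct. Anal. 167 (1999), 94--112.
\bibitem{BoGE} A. Bonilla, K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems 27 (2007), 383--404.
\bibitem{EM1} R. Ernst, A. Mouze, \emph{A quantitative interpretation of the frequent hypercyclicity criterion}, arXiv:1611.04368.
\bibitem{EM2} R. Ernst, A. Mouze, \emph{Frequent universality criterion and densities}, arXiv:1807.04171.
\bibitem{Ga} A. M. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.
\bibitem{LV} Yu. Lyubarskii, R. Vershynin, \emph{Uncertainty principles and vector quantization}, IEEE Trans. Inform. Theory 56 (2010), 3491--3501.
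\bibitem{MP} M. Murillo-Arcila, A. Peris, \emph{Strong mixing measures for linear operators and frequent hypercyclicity}, J. Math. Anal. Appl. 398 (2013), 462--465.
\end{thebibliography}
\end{document}
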